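# Blow-up in the Kiselev–Yang singular Boussinesq model for all values of the parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiselev and Yang proved finite-time blow-up for a one-dimensional Boussinesq model with a sign-changing Biot–Savart kernel, assuming that the negative part of the kernel is narrow: $\beta_1<2\beta_2$. We remove this assumption. The negative part may have any width and any strength, and the solutions we construct obey a type I upper bound up to a doubly logarithmic factor. On the half-line we also show that blow-up data are dense among nonnegative compactly supported data, and that all nonnegative data in a natural class with a finite-order zero at the origin blow up. The last result also holds for the true Boussinesq forcing $\rho_x$.

## 1. Introduction

Kiselev and Yang [KY] introduced the following model of the Hou–Luo scenario [LH]:
$$\omega_t+u\omega_x=\frac{\rho}{x},\qquad \rho_t+u\rho_x=0,\tag{1.1}$$
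$$u(x,t)=x\int_{\min(\beta_2x,1)}^{\min(\beta_1x,1)}\frac{\omega(y,t)}y\,dy-x\int_{\min(\beta_1x,1)}^1\frac{\omega(y,t)}y\,dy,\tag{1.2}$$
where $0<\beta_2\le1\le\beta_1<\infty$. The first term in (1.2) pushes fluid away from the origin and opposes blow-up. We say that a solution *blows up* at time $T<\infty$ if it is smooth on $[0,T)$ and
$$\int_0^T\|\omega\|_\infty dt=\int_0^T\|\rho_x\|_\infty dt=\int_0^T\|u_x\|_\infty dt=\infty.\tag{1.3}$$

### Previous results

The best result I know for this model is [KY, Theorem 2]: *if $\beta_1<2\beta_2$, then some data in $C_c^\infty((0,1))$ blow up.* Its authors expected that this range is not sharp and remarked that new ideas are needed to improve it.

For related one-dimensional models, whose kernels are sign-definite or smooth perturbations of sign-definite ones, blow-up is proved in [CKY, CHKLSY, DKX, HR]. Two-dimensional models with forcing $\rho/x_1$ are treated in [HORY, KT, HK]. Chen and Hou [CH] gave a computer-assisted proof of blow-up for the Boussinesq system itself with a boundary. These results do not cover the sign-changing law (1.2).

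Large $\beta_1/\beta_2$ changes the dynamics. Ignore the truncation at $1$. The profile $\omega=1/x$, which a constant density creates initially, gives an outward velocity when $\beta_1>2\beta_2$. The profile $\omega=x^{-1/2}$, which governs the sign-definite blow-up in [HR], gives $u=2\sqrt x\,(\beta_2^{-1/2}-2\beta_1^{-1/2})$. This is outward when $\beta_1>4\beta_2$.

### New results

We consider on $(0,\infty)$ the general law
$$u(x,t)=-x\int_0^\infty k(y/x)\,\frac{\omega(y,t)}{y}\,dy.\tag{1.4}$$
Call $k$ *admissible* if it has bounded variation, $k\le 1$, $k=0$ near $0$, and $k=1$ near $\infty$. The main example is
$$k=-\lambda\mathbf 1_{(\beta_2,\beta_1)}+\mathbf 1_{[\beta_1,\infty)},\qquad \lambda\ge0,\quad 0<\beta_2\le1\le\beta_1.\tag{1.5}$$
If $\lambda=1$ and $\omega$ is supported in $(0,1)$, then (1.4) is exactly (1.2).

**Theorem 1.** *Let $0<\beta_2\le1\le\beta_1<\infty$ and $T>0$ be arbitrary. There is a nonnegative $\rho_0\in C_c^\infty((0,1))$ such that the solution of (1.1)–(1.2) with data $(\omega_0,\rho_0)=(0,\rho_0)$ blows up at time $T$. For each $t<T$ it is compactly supported in $(0,\frac12]$, and*
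$$0\le\omega(x,t)\le C\min\left\{\frac1{x^2},\ \frac{\big(\log\log(20+\frac1{T-t})\big)^2}{T-t}\right\}.$$
*The same holds for the law (1.4) whenever $k$ is admissible and either*

* (a) *$k<1$ on a subset of $(1,\infty)$ of positive measure, or*
* (b) *$k=1$ on $(1,\infty)$ and $k$ is nonincreasing on $(0,1)$.*

*This includes every kernel (1.5).*

The next two theorems concern the untruncated law (1.4).

**Theorem 2.** *Let $k$ be admissible. Every nonnegative pair in $C_c^\infty((0,\infty))^2$ is a limit in $C_c^\infty$ of nonnegative data whose solutions of (1.1), (1.4) blow up.*

For $\alpha>0$, let $\mathcal S_\alpha$ be the space of $f\in C^\infty((0,\infty))$ that vanish for large $x$ and satisfy $|(x\partial_x)^nf|\le C_nx^\alpha$ for all $n\geq 0$. Write $\eta$ for the forcing in the vorticity equation.

**Theorem 3.** *Let $k$ be admissible. Consider (1.1), (1.4) either with $\eta=\rho/x$, or with $\eta=\rho_x$ in its place. In the second case assume that $k$ is nondecreasing on $(1,\infty)$, as it is in (1.5). If $\omega_0,\eta_0\in\mathcal S_\alpha$ are nonnegative and $\liminf_{x\to0}x^{-\alpha}\eta_0(x)>0$, then the solution blows up.*

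The case $\alpha=1$ covers the usual Hou–Luo behaviour $\omega_0=O(x)$, $\rho_0\sim cx^2$. The lower bound on $\eta_0$ cannot simply be dropped, because some nontrivial compactly supported data are global (Remark 5).

### Method

We work in a frame that moves at least as fast as every particle. Vorticity never decreases along trajectories, so the particles leaving the active region form a lengthening trail of large vorticity. This gives an integral inequality that forces blow-up however small its constant is (Section 3).

For compactly supported data, the difficulty is to keep the active region supplied with density. We use an infinite staircase whose steps are placed by a fixed point theorem (Section 5).

The logarithmic variable and the Lagrangian formulas are as in [KY]. Tracking an infinite sequence of particles goes back to [CKY]. Successively activated layers of rapidly decreasing amplitude appear, with a different mechanism, in [CLM].

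## 2. Preliminaries

Put $z=-\log x$, $U=-u/x$ and $K(s)=k(e^s)$, and regard $\omega,\rho,\eta$ as functions of $z\in\mathbb R$. Let $\iota=0$ if $\eta=\rho/x=\rho e^z$, and $\iota=1$ if $\eta=\rho_x$. With $D_t=\partial_t+U\partial_z$, the system is
$$D_t\omega=\eta,\qquad D_t\eta=(U-\iota U_z)\eta,\qquad U=K*\omega,\tag{2.1}$$
and $D_t\rho=0$. It is invariant under translations of $(\omega,\eta)$ in $z$ and under the time scaling
$$(\omega,\eta)\mapsto\big(\mu\,\omega(z,\mu t),\ \mu^2\eta(z,\mu t)\big),\qquad\mu>0.$$

Let $\Lambda\ge1$ be the total variation of $K$. Fix $\gamma\ge1$ such that the measure $dK$ is supported in $(-\gamma,\gamma)$. Since $U_z=dK*\omega$,
$$|U_z(z)|\le\Lambda\sup_{[z-\gamma,z+\gamma]}|\omega|.\tag{2.2}$$

Let $\Phi(a,t)$ be the flow of $U$. We call $a$ the *label* of the particle. For a nonnegative solution define
$$M(t)=\int_{\mathbb R}\omega\,dz,\qquad X(t)=\int_0^tM,\qquad B''=e^{X},\quad B(0)=B'(0)=0.$$

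**The moving frame.** Set $\xi=z-X(t)$. Let $\Omega(\xi,t)$ and $R(\xi,t)$ be $\omega$ and $\rho$ in this frame, and let $\xi(a,t)=\Phi(a,t)-X(t)$. Then
$$\partial_t\xi(a,t)=-v(\xi(a,t),t),\qquad v=J*\Omega,\qquad J=1-K\in[0,\Lambda],$$
and
$$\int_{\xi+\gamma}^\infty\Omega\ \le\ v(\xi,t)\ \le\ \Lambda\int_{\xi-\gamma}^\infty\Omega.\tag{2.3}$$
Thus **in the moving frame every particle moves to the left**. In particular $\xi(a,t)\le a$. Integrating (2.1) gives
$$\Omega(\xi(a,t),t)=\omega_0(a)+\eta_0(a)\int_0^te^{\xi(a,s)-a}\,\Phi_a(a,s)^{-\iota}B''(s)\,ds.\tag{2.4}$$

The local theory is standard. We use the norms $\|f\|_n=\max_{i\le n}\sup_z(1+e^{\alpha z})|\partial_z^if|$.

**Lemma 4.** *Let $\omega_0,\eta_0\in\mathcal S_\alpha$ be nonnegative.*

1. *There is a unique maximal solution in $\mathcal S_\alpha$, on an interval $[0,T)$. It is nonnegative, and compact support is preserved.*
2. *Let $t'<T$. If data supported in a fixed half-line $z\geq -Z$ converge to $(\omega_0,\eta_0)$ in $\|\cdot\|_0$, then their solutions eventually exist on $[0,t']$ and converge there uniformly in $\|\cdot\|_0$.*
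3. *If $T<\infty$, then (1.3) holds.*
4. *If $T=\infty$ or $\iota=0$, then $B(t)\to\infty$ as $t\to T$.*

*Proof.* A particle to the left of the supports has speed at most $\Lambda\gamma\|\omega\|_\infty$. While the supports lie in a fixed half-line, $\|U\|_{C^{n+1}}\le C\|\omega\|_n$. For solutions $f=(\omega,\eta)$ and $\tilde f$, integration along characteristics therefore gives
$$\tfrac d{dt}\|f\|_n\le C_n(1+\|f\|_{\max(n-1,0)})\|f\|_n,$$
$$\tfrac d{dt}\|f-\tilde f\|_0\le C(1+\|f\|_1+\|f-\tilde f\|_0)\|f-\tilde f\|_0.$$
By the same estimates, the usual iteration of linear transport problems is bounded in each $\|\cdot\|_n$ and contracts in $\|\cdot\|_0$ for a short time. This proves 1 and 2, and shows that the solution continues while $\|f\|_0$ is bounded.

Suppose $T<\infty$ and $\int_0^T\|\omega\|_\infty<\infty$. Then the supports stay in a fixed half-line, and $\Phi_a^{\pm1}$ is bounded by (2.2). Since $\Phi(a,t)\le a+X(t)$,
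$$\omega+\eta\le Ce^X\min(1,e^{-\alpha(z-X)}).$$
Splitting the integral at $z=(1+1/\alpha)X$ gives $M\le C(1+X)\|\omega\|_\infty+C$. By Gronwall's inequality $X$ is bounded. Then $\|f\|_0$ is bounded, a contradiction.

So the first integral in (1.3) diverges. The other two diverge because $\|\omega(t)\|_\infty\le\|\omega_0\|_\infty+\int_0^t\|\rho_x\|_\infty$ and $\|\rho_x(t)\|_\infty\le\|\rho_x(0)\|_\infty\exp\int_0^t\|u_x\|_\infty$.

Finally, $B\ge t^2/2$, which gives 4 when $T=\infty$. If $\iota=0$, then (2.4) gives $\|\omega\|_\infty\le\|\omega_0\|_\infty+\|\eta_0\|_\infty B'$, so 4 follows from 3. ∎

**Remark 5.** Take (1.5) with $\beta_2<1<\beta_1$. Take nonnegative data supported in a $z$-interval shorter than $\min(\log\beta_1,\log\beta_2^{-1})$. On this interval $U=-\lambda M$, so it translates rigidly to the left. Hence $\eta$ stays bounded and the solution of (2.1) is global.

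## 3. A blow-up criterion

When $B\to\infty$ we use the new time variable
$$b=\log B\in\mathbb R,\qquad q=\frac{db}{dt}=\frac{B'}B,$$
and regard functions of $t>0$ as functions of $b$. Primes on $B$ always denote $t$-derivatives. Put
$$g(b)=\log\log(b+17)>1\qquad(b\ge0).$$

**Lemma 6.** *Suppose $B\to\infty$ as $t\to T\le\infty$. Let $A\ge1$ and $\kappa(b)=A^{-1}g(b)^{-2/3}$, and suppose*
$$M(b)\ge\big(\kappa(b)(b-s)-1\big)\min_{[s,b]}q\qquad\text{for all }0\le s\le b.\tag{3.1}$$
*Then $T\le C$. Moreover, with $\tau(t)=\log\big(20+\frac1{T-t}\big)$,*
$$X\le C\tau^2,\qquad \frac{B''}{1+B}\le\frac{C\log\tau}{(T-t)^2}\qquad\text{on }[0,T).\tag{3.2}$$
*The constant $C$ depends only on $A$.*

*Proof.* Let $Y=X-b=\log(B''/B)$, so that $dY/db=M/q-1\ge-1$. Since $(B')^2=2\int e^X\,dB$ and $X$ is nondecreasing,
$$e^{Y(b-1)-1}\le q(b)^2\le2e^{Y(b)}.\tag{3.3}$$

*Step 1: $Y$ grows almost linearly.* Fix $0\le r\le b^*$, and put $\kappa=\kappa(b^*)$ and $y=Y(r)-8/\kappa$. If $r+1\le b\le b^*$ and $Y\ge y$ on $[r,b]$, then (3.1) with $s=r+1$ and (3.3) give
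$$\frac{dY}{db}\ge\frac\kappa3(b-r-1)\,e^{(y-Y(b))/2}-2.\tag{3.4}$$
At a first point $b$ where $Y(b)=y$ we would have $b-r\ge8/\kappa$, and so $dY/db\ge\frac13$. This is impossible. Hence $Y>y$ on $[r,b^*]$.

Next, (3.4) gives $dY/db\ge1$ whenever $Y(b)\le Y(r)+1$ and $b-r\ge1+9\kappa^{-1}e^{4/\kappa+1/2}$. Since
$$2+8/\kappa+9\kappa^{-1}e^{4/\kappa+1/2}\le e^{9/\kappa},$$
it follows that $Y(b)\ge Y(r)+1$ for $r+e^{9/\kappa}\le b\le b^*$.

Iterate this on consecutive intervals of length $e^{9/\kappa}$, and use the first bound on the remainder. Renaming $b^*$ as $b$, we get
$$Y(b)-Y(r)\ge\frac{b-r}{N(b)}-\log N(b)\qquad(0\le r\le b),\tag{3.5}$$
where $N(b)=e^{9/\kappa(b)}\le C(\log(b+17))^{1/3}$.

*Step 2: the remaining time.* Let $t$ correspond to $b=r\ge0$. Since $B(t+s)\ge B(t)(1+e^{Y(r)}s^2/2)$, it takes time at most $2e^{-Y(r)/2}$ to reach $b=r+1$. By (3.3), the time remaining after that is
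$$\int_{r+1}^\infty\frac{db}q\le\sqrt e\int_r^\infty e^{-Y(b)/2}\,db.$$
Use (3.5) and split the integral at $b=2r$:
$$e^{Y(r)/2}(T-t)\le2+\sqrt e\int_r^\infty N(b)^{1/2}e^{-(b-r)/(2N(b))}\,db\le CN(2r)^{3/2}.$$
Therefore
$$(T-t)^2e^{Y(b)}\le C\log(b+17)\qquad(b\ge0).\tag{3.6}$$

Let $B(t_*)=1$. Then $t_*\le\sqrt2$ and $Y(0)\ge0$, so $T\le C$. For $b\geq0$, (3.5) with $r=0$ and (3.6) give
$$\frac b{N(b)}-\log N(b)\le Y(b)\le2\tau+g(b)+C.$$
Hence $b\le C\tau^2$, and (3.2) follows for $t\ge t_*$.

For $t\le t_*$ we have $B''(t)(t_*-t)^2\le2$ and $B''(t)(T-t_*)^2\le B''(t_*)(T-t_*)^2\le C$. Thus $e^X=B''\le C(T-t)^{-2}$, which gives (3.2) there too. ∎

## 4. Proof of Theorem 3

Suppose $T=\infty$. We have $\omega_0,\eta_0\le C_0e^{-\alpha z}$ everywhere, and $\eta_0\ge c_0e^{-\alpha z}$ for large $z$. Put
$$G(\xi,t)=\int_0^t\sup_{\xi'\ge\xi}\Omega(\xi',s)\,ds.$$

A particle lying in $[\xi,\infty)$ at time $t$ lay there at all earlier times. If $\iota=1$, the negative part of $dK$ is supported in $(-\infty,0]$, so $U_z(z)\ge-\Lambda\sup_{z'\ge z}\omega(z')$. In both cases such a particle therefore has $\Phi_a^{-\iota}\le e^{\Lambda G(\xi,t)}$ on $[0,t]$. By (2.4),
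$$G(\xi,t)\le C_0e^{-\alpha\xi}(t+B(t))\,e^{\Lambda G(\xi,t)}.$$
For $b\ge0$ we have $t+B\le3B$. Put $C_1=3C_0e^\Lambda$. By continuity in time,
$$G(\xi,t)\le C_1e^{b-\alpha\xi}\quad\text{whenever }b\geq0\text{ and }C_1e^{b-\alpha\xi}\le\tfrac12.\tag{4.1}$$

Let $p(b)=b/\alpha+p_0$, where $p_0$ is a large constant. Fix $b\ge0$ and follow the particle $a=p(b)$ up to the time $t$ corresponding to $b$. As long as $\xi(a,\cdot)\ge a-1$, (2.3) and (4.1) bound its displacement by
$$\Lambda\int_{a-1-\gamma}^\infty G(\xi,t)\,d\xi\le\frac{\Lambda C_1}\alpha e^{-\alpha(p_0-1-\gamma)}\le\frac12.$$
So $\xi(a,\cdot)\ge a-1$ on all of $[0,t]$. By (2.2) and (4.1), also $\Phi_a\le e^\Lambda$ there. Now (2.4) gives
$$\Omega(\xi(a,t),t)\ge c_0e^{-\alpha a}e^{-1-\Lambda}B'(t)\ge c\,q(b),$$
with $c\in(0,1]$ independent of $b$.

Let $0\le s\le b$. Vorticity does not decrease along trajectories. So at time $b$, every particle with label in $[p(s),p(b)]$ has $\Omega\ge c\min_{[s,b]}q$. These particles fill an interval of length at least $p(b)-1-p(s)$. Hence
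$$M(b)\ge c\Big(\frac{b-s}\alpha-1\Big)\min_{[s,b]}q.$$
This implies (3.1) for large $A$, and Lemma 6 contradicts $T=\infty$. Lemma 4 then gives (1.3). ∎

## 5. Compactly supported data

From now on $\iota=0$. Put $H=\gamma+1$ and let $\ell\ge2H$. Fix a smooth nondecreasing $\psi$ with $\psi=0$ on $(-\infty,-3\ell]$ and $\psi=1$ on $[-2\ell,\infty)$. We use data
$$\omega_0=\omega_*,\qquad\rho_0=\rho_*+\psi\bar\rho.\tag{5.1}$$
Here $\omega_*,\rho_*\in C_c^\infty((-\infty,-3\ell))$ are given and nonnegative. The *profile* $\bar\rho:\mathbb R\to[0,1]$ is smooth, nonincreasing, constant on $(-\infty,-1]$, and zero on $[L,\infty)$.

Since particles move left, $R(\cdot,t)$ is nonincreasing on $[-2\ell,\infty)$ and vanishes on $[L,\infty)$. By (2.4),
$$\Omega\ge e^\xi RB'\ \text{ everywhere},\qquad \Omega\le e^LRB'\ \text{ on }[-2\ell,\infty).\tag{5.2}$$
By Lemma 4, $B\to\infty$ at the end of the lifespan.

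**Proposition 7.** *For every admissible $k$ and all $\ell,\omega_*,\rho_*$ as above, there is a profile $\bar\rho$ such that*
$$R(-1,t)B(t)\ge c\,g(b)^{-1/3}\qquad\text{for all }b\ge0.\tag{5.3}$$
*The constants $c>0$ and $L$, and a bound for each norm $\|\bar\rho\|_{C^m}$, are independent of $\ell,\omega_*,\rho_*$.*

Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $(-\infty,-1]$ and $\chi=0$ on $[0,\infty)$.

### 5.1. Proof when $J=0$ almost everywhere on $(0,\infty)$

Take $\bar\rho(a)=\chi(2a)$ and $L=0$. Here $v(\xi)\le\Lambda\int_\xi^\infty\Omega$. By (5.2) and the monotonicity of $R$, this is at most $\Lambda|\xi|R(\xi)B'$ for $-1\le\xi\le0$.

The particle at $\xi=-1$ at time $t$ has a label $a\in[-1,0)$, and Gronwall's inequality gives
$$1\le|a|\exp\big(\Lambda\rho_0(a)B(t)\big).$$
If $a\le-\frac12$, then $\rho_0(a)=1$. Otherwise $\Lambda\rho_0(a)B\ge\log2$. In both cases (5.3) holds.

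### 5.2. Proof in the remaining case

This is condition (a) of Theorem 1. Choose $\sigma\in(0,1)$ with
$$j:=\int_\sigma^\gamma J(s)e^{-s}\,ds>0.$$
The lower bound in (5.2) shows that density behind a particle drags it to the left:
$$R(\cdot,t)\ge\varepsilon\text{ on }[\xi(a,t)-\gamma,\ \xi(a,t)-\sigma]\quad\Longrightarrow\quad\partial_te^{-\xi(a,t)}\ge j\varepsilon B'(t).\tag{5.4}$$
For a particle in $[-2H,\infty)$, this applies at all earlier times with $\varepsilon=\rho_0(a)$. Thus $Re^\xi B\le1/j$ there, and (5.2) gives
$$\Omega\le Qq\quad\text{on }[-2H,\infty),\qquad Q:=e^{L+2H}/j.\tag{5.5}$$

**Parameters.** For $n\ge1$ put
$$D_n=1+\tfrac13\log g(n-1),\qquad b_1=0,\qquad b_{n+1}=b_n+D_n.$$
Then $1\le D_n\uparrow\infty$. Define integers
$$h_n^0=0,\qquad h_n^{i+1}=\lfloor\exp(h_n^iD_n)\rfloor,$$
where $i$ is an index. Each $h_n^i$ is nondecreasing in $n$. We have $h_n^1=1$ and $h_n^2\ge g(n-1)^{1/3}$. For large $n$ it follows that $h_n^3\ge2\log\log n$ and $h_n^4\ge2\log n$. So
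$$S=\sum_{n\ge1}\exp(-h_n^4D_n)$$
is a finite absolute constant. Define, in this order,
$$L=5H+S,\qquad\delta=\frac1{2\Lambda Le^L},\qquad\varepsilon_n=\delta e^{-b_n},$$
$$P=\log\Big(1+\frac{e^H}{j\delta}\Big),\qquad w_n=\frac\sigma2\,e^{-\Lambda n(1+PQ)}.$$
Note that $\sum_{m\ge n}\varepsilon_m\le2\varepsilon_n$.

For $\mathbf a=(a_n)\in[0,L]^{\mathbb N}$ let
$$\bar\rho(a)=\sum_{n\ge1}\varepsilon_n\,\chi\Big(\frac{a-a_n}{w_n}\Big).$$
Since $b_n/n\to\infty$, we have $\sum_n\varepsilon_nw_n^{-m}<\infty$ for every $m$. So $\bar\rho$ is a profile, and its $C^m$ bounds depend only on $k$ and $m$.

**Step 1: placing the steps.** Let $t_0=0$, and for $n\geq1$ let $t_n$ be the time at which $b=b_n$. Thus $\varepsilon_nB(t_n)=\delta$. Let $\hat a_n\ge0$ be the label of the particle at $\xi=0$ at time $t_n$.

Give $[0,L]^{\mathbb N}$ the product topology. The data depend continuously on $\mathbf a$ in $\|\cdot\|_0$, because the series converges uniformly. By Lemma 4 and the strict monotonicity of $B$, each $t_n$ and each $\hat a_n$ is continuous in $\mathbf a$.

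The Schauder–Tychonoff theorem states that a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point. So there is $\mathbf a$ with $a_n=\min(L,\hat a_n)$ for every $n$. Fix it. Then
$$\xi(a_n,t_n)\le0\qquad(n\ge1).\tag{5.6}$$

**Step 2: equality holds in (5.6).** We prove by induction on $i\geq0$ that
$$\xi(a_m,t_{n-1})\le iH\qquad\text{for all }n\ge1\text{ and }1\le m<n+h_n^i.\tag{5.7}$$
For $i=0$ this follows from (5.6).

Assume (5.7) for some $i$. During $[t_{n-1},t_n]$, the steps with $m<n+h_n^i$ contribute nothing to $R$ on $[iH,\infty)$. So $R\le2\varepsilon_n\exp(-h_n^iD_n)$ there. By (2.3) and (5.2),
$$\int_{t_{n-1}}^{t_n}\sup_{\xi\ge iH+\gamma}v\,dt\le2\Lambda Le^L\varepsilon_nB(t_n)\exp(-h_n^iD_n)=\exp(-h_n^iD_n).\tag{5.8}$$
Let $n\le m<n+h_n^{i+1}$. During $[t_{n-1},t_m]$, the distance that the particle $a_m$ travels inside $[iH+\gamma,\infty)$ is at most
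$$(m-n+1)\exp(-h_n^iD_n)\le1.$$
At time $t_m$ it lies in $(-\infty,0]$. Hence $\xi(a_m,t_{n-1})\le iH+\gamma+1=(i+1)H$. For $m<n$ this bound follows from (5.6). The induction is complete.

Sum (5.8) over $n$ with $i=4$. The particle with label $L$ travels at most $S$ inside $[4H+\gamma,\infty)$. Since $L-S=5H$, it never leaves this half-line. Therefore $\hat a_n<L$, and
$$\xi(a_n,t_n)=0\qquad(n\ge1).$$

**Step 3: each step is narrow on arrival and then leaves quickly.** Let $t_n'$ be the time at which $b=b_n+P$, and let
$$d_n(t)=\xi(a_n,t)-\xi(a_n-w_n,t).$$
We prove by induction on $n$ that
$$d_n(t_n)\le\sigma,\qquad\xi(a_n,t_n')\le-H.\tag{5.9}$$

Assume (5.9) for all smaller indices, and put $E=\bigcup_{1\le i<n}[t_i,t_i']$. If $m\le n$ and $t\in[t_{m-1},t_m]\setminus E$, then all particles $a_i$ with $i<m$ lie in $(-\infty,-H]$. So $\Omega\le2e^L\varepsilon_mB'$ on $[-H,\infty)$ at such times. On $E$ and on $[t_n,t_n']$ we use (5.5) and $q\,dt=db$. Since $2e^L\delta\le1$, we obtain
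$$\int_0^{t_n}\sup_{\xi\ge-H}\Omega\,dt+\int_{t_n}^{t_n'}\sup_{\xi\ge-2H}\Omega\,dt\le n(1+PQ).\tag{5.10}$$

Let $t^*\le t_n'$ be the largest time such that $d_n\le\sigma$ and $\xi(a_n,\cdot)\ge-H$ on $[0,t^*]$. For $t\le t^*$, consider the interval between the particles $a_n-w_n$ and $a_n$. It lies in $[-1,\infty)$ if $t\le t_n$, by Step 2, and it lies in $[-H-1,\infty)$ in any case. So (2.2) and (5.10) give
$$d_n\le w_ne^{\Lambda n(1+PQ)}=\sigma/2\qquad\text{on }[0,t^*].$$
Hence either $\xi(a_n,t^*)=-H$ or $t^*=t_n'$. In both cases $t^*>t_n$, which proves the first half of (5.9).

In the first case the second half is immediate. In the second case, (5.4) applies to $a_n$ on $[t_n,t_n']$ with $\varepsilon=\varepsilon_n$, and gives
$$e^{-\xi(a_n,t_n')}\ge j\varepsilon_n\big(B(t_n')-B(t_n)\big)=j\delta(e^P-1)=e^H.$$
This proves (5.9).

**Step 4: conclusion.** Let $b\in[b_n,b_{n+1}]$, so that $b\ge n-1$. By Steps 2 and 3, the particle $a_{n+1}-w_{n+1}$ still lies in $[-1,\infty)$. Thus $R(-1,t)\ge\varepsilon_{n+1}$, and
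$$R(-1,t)B(t)\ge\delta e^{-D_n}\ge\frac\delta e\,g(b)^{-1/3}.$$
This proves Proposition 7. ∎

### 5.3. Blow-up

**Proposition 8.** *The solution in Proposition 7 satisfies (3.1) with $A$ depending only on $k$. In particular, it blows up.*

*Proof.* By (5.2), (5.3) and the monotonicity of $R$, for $b\ge0$ we have
$$\Omega\ge\nu(b)q\quad\text{on }[-\gamma-2,-1],\qquad\nu(b)=c\,e^{-\gamma-2}g(b)^{-1/3}.$$
By the lower bound in (2.3), every particle in $(-\infty,-\gamma-2]$ satisfies $d\xi/db\le-\nu(b)$.

Fix $0\le s\le b$. Since $\nu$ is decreasing, a particle that at time $b$ lies in
$$\big(-\gamma-2-\nu(b)(b-s),\ -\gamma-2\big)$$
crossed $\xi=-\gamma-2$ at some time in $[s,b]$. Its vorticity is therefore at least $\nu(b)\min_{[s,b]}q$. Hence
$$M(b)\ge\nu(b)^2(b-s)\min_{[s,b]}q.$$
This implies (3.1). Apply Lemmas 6 and 4. ∎

**Proof of Theorem 2.** Take $\ell=2H$, and translate the given pair $(\omega_*,\rho_*)$ into $z<-3\ell$. For $\mu>0$, apply Propositions 7 and 8 with the pair $(\mu^{-1}\omega_*,\mu^{-2}\rho_*)$ to obtain a profile $\bar\rho_\mu$. By time scaling, the data
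$$(\omega_*,\ \rho_*+\mu^2\psi\bar\rho_\mu)$$
blow up. The functions $\psi\bar\rho_\mu$ are supported in $[-3\ell,L]$ and are bounded in every $C^m$, uniformly in $\mu$. Let $\mu\to0$. ∎

## 6. Proof of Theorem 1

Take the solution of Proposition 7 with $\omega_*=\rho_*=0$, and let $T$ be its lifespan. It remains to prove the upper bounds, and to show that the negative part of the kernel does not carry the support to $z=-\infty$ as $t\to T$.

**All constants in this section depend only on $k$, and not on $\ell$.** By Proposition 8, $T\le C$ and (3.2) holds.

Let $T'\in(0,T]$ be the supremum of the times up to which
$$\Phi(-\ell,t)-\Phi(-2\ell,t)\ge\gamma.$$
Since $\rho_0$ is nonincreasing on $[-2\ell,\infty)$,
$$\rho(\cdot,t)\ge\rho_0(a)\ \text{ on }[\Phi(a,t)-\gamma,\Phi(a,t)]\qquad(a\ge-\ell,\ t<T').\tag{6.1}$$
Since $\rho_0$ is nondecreasing on $(-\infty,-\ell]$, the maximum of $\eta=\rho e^z$ is attained at a particle with $a\ge-\ell$.

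### Step 1: the rate

We claim that
$$\|\eta(t)\|_\infty\le\frac{C(\log\tau)^2}{(T-t)^2}\qquad(t<T').\tag{6.2}$$

*Case (a).* By (6.1) and (5.4), $Re^\xi B\le1/j$ on the particles $a\ge-\ell$. Also $Re^\xi\le e^L$. So $\eta=Re^\xi B''\le CB''/(1+B)$, and (3.2) applies.

*Case (b).* Here $dK$ equals $(1+\lambda)\delta_0$ minus a nonnegative measure of mass $\lambda$, for some $\lambda\ge0$. Let $m_p=\int\omega^p\,dz$ for integers $p\ge1$. By Hölder's inequality,
$$m_p'\ge\int\omega^pU_z\,dz\ge(1+\lambda)m_{p+1}-\lambda m_{p+1}=m_{p+1}.$$
Since $X'=m_1$, repeated integration gives $X(t+s)\ge s^pm_p(t)/p!$. Take $s=(T-t)/2$ and $p=\lceil\log\tau(t)\rceil$, and use $X\le C\tau^2$. This gives, for all $t<T$,
$$\Theta(t):=\sup_z\int_z^{z+1}\omega\le m_p(t)^{1/p}\le\frac{C\log\tau}{T-t}.\tag{6.3}$$
We also have $U\ge-C\Theta$, and $|U(z)-U(z')|\le\Lambda\Theta$ when $|z-z'|\le1$.

Fix $t<T'$ and put $\bar\eta=\|\eta(t)\|_\infty$. By (6.1), $\eta\ge\bar\eta/e$ on an interval of length $1$. Follow its particles for the time $\Delta=c(T-t)/\log\tau(t)$, where $c\le\frac12$ is a small constant. By (6.3), they always fill an interval of length at least $\frac12$, and none moves left by more than $1$ in $z$. So $\eta\ge\bar\eta/e^2$ on them throughout. Consequently
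$$\frac{\bar\eta\Delta}{2e^2}\le\Theta(t+\Delta)\le\frac{C\log\tau(t)}{T-t},$$
which is (6.2).

Integrating (6.2) gives, in both cases,
$$\|\omega(t)\|_\infty\le\frac{C(\log\tau)^2}{T-t}\qquad(t<T').\tag{6.4}$$

### Step 2: a spatial barrier

Put $C_1=4\gamma\Lambda e^{2\gamma}$. For $w>0$ define
$$f(w)=\log\frac w{\sqrt{1+w}},\qquad F(w,t)=f(w)+C_1w(T-t)-t,$$
and let $F(0,t)=-\infty$. Note that $\frac1{2w}\le f'(w)\le\frac1w$.

Every value $w=\omega(z,t)$ with $t<T'$ satisfies
$$e^{C_1w(T-t)}\le C_2\sqrt{1+w}.\tag{6.5}$$
This is clear if $w(T-t)\le1$. Otherwise $\tau\le\log(20+w)$, and (6.4) gives $w(T-t)\le C(\log\log(20+w))^2$, which also implies (6.5).

Choose $C_3$ so large that $\theta=C_2e^{-C_3}$ satisfies $\theta<1$ and $T\theta\le\frac12$. We claim that
$$F(\omega(z,t),t)<z+C_3\qquad(z\in\mathbb R,\ t<T').\tag{6.6}$$
The function $e^{F(\omega,t)-z}$ is continuous and vanishes at $t=0$. It has compact support on compact time intervals. So if (6.6) fails, there is a first time $t>0$ at which equality holds at some point $z$. Put $w=\omega(z,t)$.

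For $z'\le z+\gamma$ we have $F(\omega(z',t),t)\le F(w,t)+\gamma$, and hence $\omega(z',t)\le e^{2\gamma}w$. Since $K\ge0$ outside $[-\gamma,\gamma]$,
$$U(z,t)\ge-2\gamma\Lambda e^{2\gamma}w=-\tfrac12C_1w.$$
Since $\rho\le1$, (6.5) gives
$$\eta(z,t)\le e^z=e^{F(w,t)-C_3}\le\theta w.$$
Therefore, at $(z,t)$,
$$D_t\big(F(\omega,t)-z\big)\le\Big(\frac1w+C_1T\Big)\theta w-C_1w-1+\tfrac12C_1w<0.$$
This is impossible at a first contact, so (6.6) holds. It gives $f(\omega)\le z+C_3+T$, and thus
$$\omega(z,t)\le C(e^z+e^{2z})\qquad(t<T').\tag{6.7}$$

### Step 3: confinement

By (6.7), for $z\le0$ and $t<T'$,
$$|U(z,t)|\le\Lambda\int_{-\infty}^{z+\gamma}\omega\le C.$$
Since $T\le C$, a particle travels a distance at most $C_4$ inside $\{z\le0\}$ before time $T'$.

Now choose $\ell>2C_4+2H$. The particles with labels $-\ell,-2\ell,-3\ell$ then move by at most $C_4$. In particular
$$\Phi(-\ell,t)-\Phi(-2\ell,t)\ge2H>\gamma\qquad(t<T'),$$
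which forces $T'=T$. So (6.4) and (6.7) hold on $[0,T)$, and the supports of $\omega$ and $\rho$ stay in $z\ge-3\ell-C_4$.

Translate in $z$ so that the supports stay in $0<x\le\frac12$, and rescale time so that the lifespan has the prescribed value. Then (6.4) and (6.7) give the stated bounds, and Proposition 8 gives (1.3).

Finally, the kernel (1.5) satisfies (a) if $\beta_1>1$ and (b) if $\beta_1=1$. For $\lambda=1$ the laws (1.4) and (1.2) agree on this solution, because its support stays in $(0,\frac12]$. ∎

## References

* [CH] J. Chen, T. Y. Hou, *Stable nearly self-similar blowup of the 2D Boussinesq and 3D Euler equations with smooth data I, II*, arXiv:2210.07191, arXiv:2305.05660.
* [CHKLSY] K. Choi, T. Y. Hou, A. Kiselev, G. Luo, V. Šverák, Y. Yao, *On the finite-time blowup of a 1D model for the 3D axisymmetric Euler equations*, arXiv:1407.4776.
* [CKY] K. Choi, A. Kiselev, Y. Yao, *Finite time blow up for a 1D model of 2D Boussinesq system*, arXiv:1312.4913.
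* [CLM] D. Córdoba, A. Laín-Sanclemente, L. Martínez-Zoroa, *Finite-time singularity via multi-layer degenerate pendula for the 2D Boussinesq equation with uniform $C^{1,\sqrt{4/3}-1-\epsilon}\cap L^2$ force*, arXiv:2505.20988.
* [DKX] T. Do, A. Kiselev, X. Xu, *Stability of blow up for a 1D model of axisymmetric 3D Euler equation*, arXiv:1604.07118.
* [HK] S. He, A. Kiselev, *Boundary layer models of the Hou–Luo scenario*, arXiv:2010.00648.
* [HORY] V. Hoang, B. Orcan-Ekmekci, M. Radosz, H. Yang, *Blowup with vorticity control for a 2D model of the Boussinesq equations*, arXiv:1608.01285.
* [HR] V. Hoang, M. Radosz, *Singular solutions with vorticity control for a nonlocal system of evolution equations*, arXiv:1610.08955.
* [KT] A. Kiselev, C. Tan, *Finite time blow up in the hyperbolic Boussinesq system*, arXiv:1609.02468.
* [KY] A. Kiselev, H. Yang, *Analysis of a singular Boussinesq model*, arXiv:1808.05717.
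* [LH] G. Luo, T. Y. Hou, *Potentially singular solutions of the 3D axisymmetric Euler equations*, Proc. Natl. Acad. Sci. USA 111 (2014), 12968–12973.
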